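# Pin-Hole Water Flow through a Cascade of Any Number of Bottles

Claude

*Autonomous unpublished manuscript*

**Abstract** We study $N$ equal cylindrical bottles, initially filled to the same level, each one draining into the next through a pin-hole according to Torricelli's law. De Oliveira, Delfino, Costa and Leite solved the case $N=2$. We prove that, for every $N$, the cascade empties in a time $N/2+c-\delta_N$, in units of the one-bottle time. The constant $c\approx0.60$ is determined by a single limiting bottle, and $0<\delta_N<\frac12(\sqrt e/2)^N$.

We also obtain the exact decay of the remainder, $\delta_N\sim\kappa N^{-3/2}(\sqrt e/2)^N$ with $\kappa>0$, together with an expansion to all orders in $1/N$. The same analysis applies whenever the outflow is a power $\beta\in(0,1)$ of the stored volume. The factor $\sqrt e/2$ then becomes $\beta e^{1-\beta}$.

## I — Introduction

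Water leaves a bottle through a small hole at a speed proportional to the square root of the level. De Oliveira, Delfino, Costa and Leite [1] tested this law, with the level counted from a residual height, and applied it to one bottle feeding another. In their reduced variables the initial level is 1, and a single bottle empties at time $t=1$. Mass conservation for a chain of equal bottles reads

$$\frac{dh_n}{dt}=2\big(\sqrt{h_{n-1}}-\sqrt{h_n}\big),\qquad h_n(0)=1\quad(n\ge1),\tag{1}$$

with $h_0=0$. Let $t_N$ be the time at which bottle $N$ empties. The analytical solution of [1] gives

$$t_2=1+\exp\Big(-\frac{\pi}{3\sqrt3}\Big)=1.546\ldots\tag{2}$$

It relies on the inflow to the second bottle being linear in time. This property is lost at the third bottle.

We prove that $t_N-N/2$ increases strictly to a constant $c$, and that for every $N\ge1$

$$0<\frac N2+c-t_N<\frac12\Big(\frac{\sqrt e}{2}\Big)^N,\qquad 0.598<c<0.603 .\tag{3}$$

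Moreover, there is a constant $\kappa>0$ such that

$$t_N=\frac N2+c-\kappa\,N^{-3/2}\Big(\frac{\sqrt e}{2}\Big)^N\big[1+O(1/N)\big].\tag{4}$$

We work with the more general system

$$\frac{dh_n}{d\tau}=h_{n-1}^\beta-h_n^\beta,\qquad h_n(0)=1\quad(n\ge 1),\qquad 0<\beta<1,\tag{5}$$

again with $h_0=0$, where $h_n$ is now a reduced volume. Equation (1) is the case $\beta=1/2$, $\tau=2t$. Torricelli's law for paraboloids and cones drained at the vertex gives $\beta=1/4$ and $\beta=1/6$. Put $\rho=\beta e^{1-\beta}<1$, and let $\tau_N$ be the emptying times.

Our general result is the following. *For each $\beta\in(0,1)$, the sequence $\tau_N-N$ increases strictly to a constant $C$, and for every fixed $J\ge0$*

$$\tau_N=N+C-\frac{\rho^N}{N^{3/2}}\Big[K_0+\frac{K_1}{N}+\dots+\frac{K_J}{N^J}+O(N^{-J-1})\Big],\qquad K_0>0 .\tag{6}$$

*There is also a fixed profile $p$ such that*

$$\sup_{\tau\ge0}\big|h_N(\tau)-p(N+C-\tau)\big|=O(\rho^N).\tag{7}$$

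The quantities $p$, $C$ and $K_0$ are given by equations (8), (11) and (34).

The chain (1) also models the polyvascular water clock, whose nearly constant early outflow was studied by Goodenow, Orr and Ross [2]. Equation (5) is the upwind discretization of a conservation law. The leading term $N$ in (6) is therefore the one predicted by the Rankine–Hugoniot shock speed. Convergence to travelling waves in such schemes has been studied by Jennings [3], by Henkin and co-workers [4,5], and by Green's function methods [6,7]. These theories assume a regular flux, whereas $h^\beta$ has infinite slope at $h=0$, which is what allows a bottle to empty in finite time. We know of no earlier determination of the constant term or of the remainder in (6).

Several of our tools are borrowed. Exponential weights for travelling waves go back to Sattinger [8]. The reading of an upwind scheme as a random walk is developed in [9]. The form $n^{-3/2}\rho^n$ is familiar from random walks with negative drift conditioned to stay positive [10]. Section IV uses a Jost solution, as in scattering theory, and singularity analysis [11].

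Section II constructs the limiting bottle. Section III compares it with the actual bottles and proves the monotonicity and equation (7). Section IV proves (6), section V returns to cylinders and proves (3), and section VI concludes. Throughout, "const" denotes a positive constant depending only on $\beta$.

## II — The Limiting Bottle

Suppose that each bottle repeats the history of the previous one, one unit of $\tau$ later. Let $p(x)$ be its content when a time $x$ remains before it empties, and write $q=p^\beta$. Then $p=0$ for $x\le0$, and mass conservation requires

$$p(x)=\int_{x-1}^{x}q(y)\,dy,\qquad\text{so that}\qquad p'(x)=q(x)-q(x-1).\tag{8}$$

For $x\le1$ the bottle receives no water, and we take $p=f$, where

$$f(x)=\big[(1-\beta)\max(x,0)\big]^{1+\gamma},\qquad\gamma=\frac{\beta}{1-\beta}.\tag{9}$$

This function satisfies $f'=f^\beta$. We continue $p$ by solving the differential equation in (8) on $[1,2]$, then on $[2,3]$, and so on.

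The derivative $p'$ stays positive, because at a first zero $x>1$ we would have $p(x)=p(x-1)$. Equation (8) then gives $p<p^\beta$, so $p<1$. Thus $p$ exists for all $x$ and increases to a positive root of $p=p^\beta$, namely 1.

The convergence is exponential. Since $\rho<1$, the number $\beta(e^\lambda-1)/\lambda$ is less than 1 at $\lambda=1-\beta$. Choose $\lambda>1-\beta$ and $\beta'>\beta$ with $\beta'(e^\lambda-1)/\lambda<1$. For large $x$ we have $1-q\le\beta'(1-p)$. By (8), the value of $e^{\lambda x}(1-p(x))$ is then smaller than its maximum over $[x-1,x]$. This function is therefore bounded:

$$0<1-q\le1-p\le{\rm const}\;e^{-\lambda x},\qquad\lambda>1-\beta .\tag{10}$$

We can now define

$$F(x)=\int_0^xq(y)\,dy,\qquad C=\int_0^\infty\big(1-q(y)\big)\,dy .\tag{11}$$

Note that $p(x)=F(x)-F(x-1)$, and that $F(x)=x-C+\int_x^\infty(1-q)$.

Three auxiliary functions describe small perturbations of this profile. The first two are, for $x>0$,

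$$b(x)=\beta\,p(x)^{\beta-1}>\beta,\qquad\Gamma(x)=\exp\Big(-\int_x^\infty(b-\beta)\,dy\Big).\tag{12}$$

The function $\Gamma$ increases to 1. On $(0,1]$ we have $b=\gamma/x$, so

$$\Gamma(x)=\Gamma(1)\,x^\gamma e^{\beta(1-x)},\qquad0<x\le1.\tag{13}$$

The third is $w(x)=0$ for $x\le1$ and

$$w(x)=\frac{b(x)}{\beta}\,\frac{\Gamma(x-1)}{\Gamma(x)}=p(x)^{\beta-1}\exp\Big(-\beta\int_{x-1}^x\big(p^{\beta-1}-1\big)dy\Big),\qquad x>1 .\tag{14}$$

It is continuous. By (13), $w(1+x)=O(x^\gamma)$ as $x\to0^+$, and by (10), $1-w=O(e^{-\lambda x})$ as $x\to\infty$.

The property on which the whole analysis rests is

$$0<w(x)<1\qquad\text{for }x>1 .\tag{15}$$

To prove it, apply Jensen's inequality to (8), obtaining $\ln p(x)\ge\beta\int_{x-1}^x\ln p$. Multiplication by the negative number $\beta-1$ gives

$$\ln p(x)^{\beta-1}\le\beta\int_{x-1}^x\ln p^{\beta-1}\,dy<\beta\int_{x-1}^x\big(p^{\beta-1}-1\big)\,dy ,$$

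which says that $w<1$.

## III — Bounds for $N$ Bottles

The right-hand side of (5) is continuous and decreasing in $h_n$. The solution is therefore unique forward in time, and it stays in $[0,1]$. A bottle cannot empty while it receives water, since its derivative at a first zero would be positive. Once its inflow stops, it empties in finite time. Hence $h_n>0$ exactly for $\tau<\tau_n$.

Let $M_n=h_1+\dots+h_n$, so that $dM_n/d\tau=-h_n^\beta$. For $\tau\le0$ we set $h_n=1$ and $M_n=n-\tau$, as if the cascade had been kept full by a tap. Correspondingly, $M_0=\max(-\tau,0)$ and $\tau_0=0$. Define

$$m_n(x)=M_n(n+C-x),\qquad p_n(x)=h_n(n+C-x),\qquad\varepsilon_n=n+C-\tau_n .\tag{16}$$

Then $m_n(x)>0$ exactly for $x>\varepsilon_n$, and $m_n(x)=x-C$ for $x\ge n+C$. For $n\ge1$,

$$m_n'=p_n^\beta,\qquad p_n(x)=m_n(x)-m_{n-1}(x-1).\tag{17}$$

The pair $F,p$ satisfies the same equations, without indices. Where $m_{n-1}(x-1)$ vanishes, (17) integrates to

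$$m_n(x)=f(x-\varepsilon_n),\qquad x\le1+\varepsilon_{n-1}.\tag{18}$$

We shall use an elementary formula. Suppose that $d'(x)=k(x)[d(x)-\tilde d(x-1)]$ on a half-line, with $k\ge\beta$ continuous, $\tilde d$ bounded and $d(\infty)=0$. An integrating factor gives

$$d(x)=\int_x^\infty k(y)\,e^{-\int_x^yk}\;\tilde d(y-1)\,dy .\tag{19}$$

**Monotonicity.** Put $d_n=m_{n+1}-m_n$. We show by induction that $d_n\ge0$ and $\varepsilon_{n+1}<\varepsilon_n$. For $n=0$ this follows from $M_1\ge\max(1-\tau,0)$ and $\tau_1=1/(1-\beta)>1$.

For $n\ge1$ and $x>\varepsilon_n$, equation (17) shows that (19) applies with $d=d_n$ and $\tilde d=d_{n-1}$. Here $k$ is the slope of the chord of $h^\beta$ between $p_n>0$ and $p_{n+1}$. Thus $d_n\ge0$ for $x>\varepsilon_n$. For smaller $x$ the same inequality holds because $m_n=0$. Hence $\varepsilon_{n+1}\le\varepsilon_n$.

Since $d_{n-1}>0$ on $(\varepsilon_n,\varepsilon_{n-1})$, formula (19) also gives $d_n(1+\varepsilon_n)>0$. If $\varepsilon_{n+1}$ were equal to $\varepsilon_n$, equation (18) would make this quantity zero. The induction is complete, and $\tau_n-n$ increases strictly.

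**Comparison with the limiting bottle.** Put $D_n=F-m_n$. The function $D_0$ equals $F$ for $x\le C$ and $\int_x^\infty(1-q)$ for $x\ge C$, so it is positive for $x>0$. For $n\ge1$ and $x>0$,

$$D_n'=p^\beta-p_n^\beta=b_n(x)\big[D_n(x)-D_{n-1}(x-1)\big],\qquad D_n(\infty)=0,\tag{20}$$

where $b_n$ is the slope of the chord of $h^\beta$ between $p$ and $p_n$. By (19) and induction, $D_n>0$ for $x>0$. Letting $x\to0$ gives $m_n(0)=0$. Hence $\varepsilon_n\ge0$, and $D_n=0$ for $x\le0$. Strict monotonicity then gives $\varepsilon_n>0$.

Concavity of $h^\beta$ implies $p^\beta-p_n^\beta\ge b\,(p-p_n)$. The same integrating factor therefore yields

$$D_n(x)\le\int_x^\infty b(y)\,e^{-\int_x^yb}\,D_{n-1}(y-1)\,dy,\qquad x>0.\tag{21}$$

Introduce the positive functions $g_n$ on $(0,\infty)$ by

$$D_n(x)=\rho^n\,e^{-(1-\beta)x}\,\Gamma(x)\,g_n(x).\tag{22}$$

We have $e^{-\int_x^yb}=e^{-\beta(y-x)}\Gamma(x)/\Gamma(y)$ and $e^{1-\beta}/\rho=1/\beta$. Inequality (21) thus becomes

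$$g_n\le Pg_{n-1},\qquad(Pg)(x)=\int_{\max(x,1)}^\infty e^{-(y-x)}\,w(y)\,g(y-1)\,dy .\tag{23}$$

By (15), $P$ describes a random walk of zero mean, with steps equal to a unit exponential variable minus 1, which survives each step with probability $w$.

The function $g_0$ is bounded. Indeed, it is $O(x)$ near zero by (9) and (13), and $O(e^{-(\lambda-1+\beta)x})$ at infinity by (10). Since $w\le1$, it follows that $g_n\le\sup g_0$ for all $n$. From $p(x)-p_n(x)=D_n(x)-D_{n-1}(x-1)$ we obtain

$$D_n(x)+|p(x)-p_n(x)|\le{\rm const}\;\rho^n e^{-(1-\beta)x},\qquad x\ge0 .\tag{24}$$

This proves (7).

Finally, (18) gives $D_n(x)=f(x)-f(x-\varepsilon_n)$ for $x\le1$. By convexity of $f$, we have $D_n(1)\ge f(1)\min(\varepsilon_n,1)$. Consequently

$$\varepsilon_n=O(\rho^n),\qquad D_n(1)=(1-\beta)^\gamma\,\varepsilon_n\,\big[1+O(\rho^n)\big].\tag{25}$$

In particular, $\tau_n-n\to C$.

## IV — Exact Asymptotics for $N$ Bottles

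We first show that little is lost in inequality (23). We then compute the generating function of the corrections $\varepsilon_n$, and prove that its leading singular term does not vanish.

**The nonlinear remainder.** Put $r_n=Pg_{n-1}-g_n$. We claim that

$$0\le r_n(x)\le{\rm const}\;\rho^n\Big(1+\frac1x\Big)(Pg_{n-1})(x).\tag{26}$$

Since $r_n\le Pg_{n-1}$, it suffices to consider large $n$.

For $y\ge1$ we have $p(y)\ge p(1)>0$, so (24) gives $|b_n-b|\le{\rm const}\,\rho^ne^{-(1-\beta)y}$. For $x\ge1$, the kernel in the exact formula (19) for $D_n$ is therefore at least $1-{\rm const}\,\rho^n$ times the kernel in (21). This proves (26) for $x\ge1$.

For $0<x\le1$, convexity of $f$ gives $D_n(x)\ge\varepsilon_nf'(x-\varepsilon_n)$ and $D_n(1)\le\varepsilon_nf'(1)$. Hence

$$\frac{D_n(x)}{x^\gamma D_n(1)}\ge\max\Big(1-\frac{\varepsilon_n}{x},0\Big)^\gamma\ge1-(1+\gamma)\frac{\varepsilon_n}{x}.$$

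On this interval $Pg_{n-1}$ is proportional to $e^x$. By (13) and (22), the left-hand side is then the ratio of $g_n/Pg_{n-1}$ at $x$ to its value at 1. Together with (25), this completes the proof of (26).

Put $a_n=(Pg_n)(0)$, so that $(Pg_n)(1)=e\,a_n$. Equations (22), (25) and (26) at $x=1$ give

$$\varepsilon_n=(1-\beta)^{-\gamma}e^\beta\,\Gamma(1)\;\rho^n\,a_{n-1}\big[1+O(\rho^n)\big].\tag{27}$$

Fix $\alpha\in(0,\lambda-1+\beta)$ so small that $\mu=e^\alpha/(1+\alpha)$ satisfies $\rho\mu<1$. The operator $P$ maps $e^{-\alpha x}$ to a function bounded by $\mu e^{-\alpha x}$. Therefore both $g_n$ and $Pg_{n-1}$ are at most ${\rm const}\,\mu^ne^{-\alpha x}$.

**The adjoint equation.** For complex $\nu$ put $z(\nu)=\nu e^{1-\nu}$. We look for a solution of

$$\varphi_\nu'(x)+\varphi_\nu(x)=z(\nu)\,w(x+1)\,\varphi_\nu(x+1),\qquad x\ge0,\tag{28}$$

of the form $\varphi_\nu=e^{-(1-\nu)x}(1+s_\nu)$, with $s_\nu(\infty)=0$. Differentiation shows that it is enough to solve

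$$s_\nu=\nu(\zeta+Bs_\nu),\tag{29}$$

where

$$\zeta(x)=\int_{x+1}^\infty(1-w)\,dy,\qquad(Bs)(x)=\int_x^{x+1}s\,dy+\int_{x+1}^\infty(1-w)\,s\,dy .$$

The operator $B$ preserves positivity. Consider the weight

$$\omega(x)=\exp\Big(-\alpha x+L\int_x^\infty(1-w)\,dy\Big).$$

It satisfies $\omega(y)\le e^{-\alpha(y-x)}\omega(x)$ for $y\ge x$, and $-\omega'\ge L(1-w)\omega$. Hence

$$B\omega\le\Big(\frac{1-e^{-\alpha}}{\alpha}+\frac1L\Big)\omega ,$$

and the factor is less than 1 if $L$ is large. Also $\zeta\le{\rm const}\,\omega$.

The series $s_\nu=\sum_{j\ge0}\nu^{j+1}B^j\zeta$ therefore solves (29), and is analytic near a closed disc $|\nu|\le1+\delta$, with $0<\delta<\alpha$. In that disc $s_\nu$ and $\partial_\nu s_\nu$ are $O(e^{-\alpha x})$. Its coefficients are non-negative, so $\varphi_1(0)\ge1$.

Define

$$\Lambda_\nu(g)=\int_0^\infty\varphi_\nu(x+1)\,w(x+1)\,g(x)\,dx .$$

Let $|g|\le{\rm const}\,e^{-\alpha x}$. The function $G=Pg$ obeys $G-G'=w(x)g(x-1)$. Multiplying (28) by $G$ and integrating by parts, we find

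$$\Lambda_\nu(g)-z(\nu)\,\Lambda_\nu(Pg)=\varphi_\nu(0)\,(Pg)(0).\tag{30}$$

Moreover, (26) gives $\Lambda_\nu(r_n)=O((\rho\mu)^n)$, uniformly in the disc. The factor $1/x$ causes no trouble, because $w(1+x)=O(x^\gamma)$.

**The generating function.** The inverse of $z(\nu)$ near zero is

$$\nu(z)=\sum_{n\ge1}\frac{n^{n-1}e^{-n}}{n!}\,z^n=-W_0(-z/e),$$

where $W_0$ is the principal branch of Lambert's function [12]. It is analytic in the plane cut along $[1,\infty)$. Near $z=1$ it is a convergent power series in $\sqrt{1-z}$, beginning with $1-\sqrt2\sqrt{1-z}$. Its Taylor coefficients are positive and add up to 1. Thus $|\nu(z)|<1$ for $|z|\le1$, $z\ne1$.

We check that $\varphi_{\nu(z)}(0)\ne0$ for $|z|\le1$. This is already known for $z=1$. For other $z$, the function $\varphi=\varphi_{\nu(z)}$ tends to zero at infinity and is not identically zero, so $|\varphi|$ attains a positive maximum at some $x$. If $\varphi(0)=0$, equation (28) gives

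$$\varphi(x)=z\int_0^xe^{-(x-y)}w(y+1)\,\varphi(y+1)\,dy .$$

By (15), this implies $\max|\varphi|\le(1-e^{-x})\max|\varphi|$, a contradiction.

Now take $|z|<1$. Apply (30) to $g_n$, substitute $Pg_n=g_{n+1}+r_{n+1}$, multiply by $z^n$ and sum. Since the $g_n$ are uniformly bounded, the sum telescopes:

$$\sum_{n\ge0}a_nz^n=\Psi(\nu(z)),\qquad\Psi(\nu)=\frac{\Lambda_\nu(g_0)-\sum_{n\ge1}z(\nu)^n\Lambda_\nu(r_n)}{\varphi_\nu(0)} .\tag{31}$$

Because $\rho\mu<1$ and the denominator does not vanish, $\Psi$ is analytic in a neighbourhood of the compact set $\{\nu(z):|z|\le1\}$. The generating function therefore extends analytically to a disc of radius greater than 1, cut along the real axis from $z=1$ outwards. Near $z=1$ it is a convergent series $\sum_jA_j(1-z)^{j/2}$, with $A_1=-\sqrt2\,\Psi'(1)$.

For a function with these two properties, the transfer theorem of Flajolet and Odlyzko [11] states that the Taylor coefficients have an asymptotic expansion in the powers $n^{-3/2},n^{-5/2},\dots$, with first term $-A_1n^{-3/2}/(2\sqrt\pi)$. Hence

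$$a_n\sim n^{-3/2}\Big[\frac{\Psi'(1)}{\sqrt{2\pi}}+\frac{c_1}{n}+\frac{c_2}{n^2}+\dots\Big].\tag{32}$$

With (27), this proves (6), except for the sign of $K_0$.

**The leading coefficient is positive.** Define

$$\chi(x)=\frac{\partial}{\partial\nu}\,\frac{\varphi_\nu(x)}{\varphi_\nu(0)}\bigg|_{\nu=1},\qquad\ell(g)=\int_0^\infty\chi(x+1)\,w(x+1)\,g(x)\,dx .\tag{33}$$

Recall that $z(1)=1$ and $z'(1)=0$. Dividing (30) by $\varphi_\nu(0)$ and differentiating at $\nu=1$ gives $\ell(Pg)=\ell(g)$. Therefore $\ell(g_n)=\ell(g_{n-1})-\ell(r_n)$. Differentiating (31), we obtain

$$\Psi'(1)=\ell(g_0)-\sum_{n\ge1}\ell(r_n)=\lim_{n\to\infty}\ell(g_n).$$

The function $\chi$ satisfies

$$\chi'+\chi=w(x+1)\chi(x+1),\qquad\chi(0)=0,\qquad\chi(x)=\frac{x}{\varphi_1(0)}+O(1).$$

If it took negative values, it would have a negative minimum at some $x>0$. There we would have

$$\chi(x)=w(x+1)\chi(x+1)\ge w(x+1)\chi(x)>\chi(x),$$

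by (15), which is impossible. Thus $\chi\ge0$. A zero at $x>0$ would be a minimum, and would force zeros at $x+1,x+2,\dots$, contradicting $\chi\to\infty$. Hence $\chi>0$ on $(0,\infty)$, and every $\ell(g_n)$ is positive.

Next we insert (26) into $\ell(r_n)$. For $x\ge1$ the factor $1+1/x$ is at most 2. On $(0,1)$ we have $Pg_{n-1}=a_{n-1}e^x$. On that interval the factor $1+1/x$ therefore multiplies the integral by a finite number independent of $n$. It follows that

$$\ell(r_n)\le{\rm const}\,\rho^n\,\ell(Pg_{n-1}),\qquad\text{so}\qquad\ell(g_n)\ge(1-{\rm const}\,\rho^n)\,\ell(g_{n-1}).$$

Since $\sum\rho^n$ converges, the decreasing positive sequence $\ell(g_n)$ has a positive limit. We conclude that

$$K_0=\frac{e^\beta\,\Gamma(1)}{\sqrt{2\pi}\,(1-\beta)^\gamma}\;\lim_{n\to\infty}\ell(g_n)>0 .\tag{34}$$

This completes the proof of (6). For $\beta=1/2$ it gives (4), with $c=C/2$ and $\kappa=K_0/2$.

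## V — Cylindrical Bottles

Take $\beta=1/2$, and return to the time unit of [1]. The outflow speed of the limiting bottle, at a time $\xi$ before it empties, is $U(\xi)=q(2\xi)$. Write $W=1-U$, so that $c=\int_0^\infty W\,d\xi$. Equation (8) becomes

$$U(\xi)^2=2\int_{\xi-1/2}^\xi U\,dy,\qquad UU'=U(\xi)-U(\xi-\tfrac12),\tag{35}$$

with $U=\xi$ on $[0,\frac12]$.

The function $U$ is concave for $\xi\ge0$. Indeed, for $\xi>\frac12$,

$$U''(\xi)=-\frac{U(\xi-\frac12)}{U(\xi)}\Big[\frac{U'}{U}(\xi-\tfrac12)-\frac{U'}{U}(\xi)\Big].$$

This tends to $-2$ as $\xi$ decreases to $\frac12$. It cannot have a first zero, because up to such a point $U'/U$ would be strictly decreasing, and the bracket would be positive.

**The constant $c$.** On $[\frac12,1]$, put $\sigma=\xi-\frac12$. Then $UU'=U-\sigma$, which is the two-bottle equation of [1] with time reversed. Along its solutions the quantity

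$$\ln(U^2-U\sigma+\sigma^2)-\frac2{\sqrt3}\arctan\frac{\sqrt3\,\sigma}{2U-\sigma}$$

is constant, since each of the two terms has derivative $1/U$. Thus $v=U(1)$ is the root of

$$\ln(4v^2-2v+1)=\frac2{\sqrt3}\arctan\frac{\sqrt3}{4v-1}.\tag{36}$$

For $v\ge\frac12$ the left-hand side increases and the right-hand side decreases. Their values are $0.7398$ and $0.7405$ at $v=0.8300$, and $0.7409$ and $0.7400$ at $v=0.8305$. Hence $0.8300<v<0.8305$.

The first equation in (35) gives $\int_{1/2}^1W=(1-v^2)/2$. It can also be written as $2W-W^2=2\int_{\xi-1/2}^\xi W$. Integrating this over $\xi\ge1$, we find

$$\int_1^\infty W\,d\xi=I+S,\qquad I=2\int_{1/2}^1\sigma W\,d\xi,\qquad S=\int_1^\infty W^2\,d\xi .$$

On $[\frac12,1]$ we have the identities

$$(U^3/3)'=U^2-\sigma U,\qquad(\sigma U^2/2)'=U^2/2+\sigma U-\sigma^2 .$$

Integrating both and eliminating $\int U^2$ gives $I=\frac16-\frac13v^2+\frac29v^3<0.0641$. Since $\int_0^{1/2}W=\frac38$, it follows that

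$$c=\frac{25}{24}-\frac56v^2+\frac29v^3+S .\tag{37}$$

The polynomial part lies between $0.5941$ and $0.5947$.

To bound $S$, use $W$ as the integration variable. By concavity of $U$, the weight $1/|W'|$ is a decreasing function of $W$, and is at least $1/U'(1)$, where $U'(1)=1-1/(2v)$. The latter fact gives the lower bound in

$$\frac{(1-v)^3}{3\,[1-1/(2v)]}\le S\le\frac23(1-v)(I+S).$$

The upper bound is Chebyshev's integral inequality for the oppositely ordered functions $W$ and $1/|W'|$, with the measure $W\,dW$ on $[0,1-v]$. Thus $0.0040<S<0.0082$, and (37) gives $0.598<c<0.603$.

**The bound for every $N$.** Since $W$ decreases, (35) implies $W(\xi-\frac12)\ge1-U^2=W(1+U)$, and then $-W'\ge W$ for $\xi>0$. Consequently $\int_\xi^\infty W\le W(\xi)$. This means that $D_0(x)e^{x/2}$ is non-increasing for $x\ge C$.

The inequality $g_n(1)\le\sup g_0$ from section III reads

$$D_n(1)\le\rho^n\,\sup_{x>0}\;D_0(x)\,e^{(x-1)/2}\,\frac{\Gamma(1)}{\Gamma(x)} .$$

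For $x\le1$, the expression under the supremum equals $xe^{x-1}/4\le\frac14$. For $x\ge1$ we use $\Gamma(1)\le\Gamma(x)$, the monotonicity just proved, and $F(x)\le x^2/4$, which follows from concavity of $U$. Since $C<1.206$, these bound the expression by

$$\frac{C^2}{4}\,e^{(C-1)/2}<0.404 .$$

On the other hand, $D_n(1)=\varepsilon_n(2-\varepsilon_n)/4$, with $\varepsilon_n\le\varepsilon_1=C-1<0.206$. Hence $\varepsilon_n<\rho^n$. As $N/2+c-t_N=\varepsilon_N/2$, this proves (3).

## VI — Conclusions

The two-bottle time (2) is the second term of a sequence for which $t_N-N/2$ rises from $0.5$, through $0.546$, to a limit near $0.60$. In particular, every cascade with $N\ge2$ satisfies

$$\frac N2+0.546<t_N<\frac N2+0.603 .$$

Each additional bottle adds slightly more than half of the one-bottle time. The distance to the limit is bounded by (3), and its exact order is given by (4). The histories of the bottles converge exponentially to one profile. All these conclusions have counterparts for every outflow exponent $0<\beta<1$, with the same power $N^{-3/2}$.

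We have no closed form for $c$ or $\kappa$. They are specified by the convergent expressions (11) and (34), and we have enclosed only $c$ numerically. The results concern the model (1), which neglects the transit time between bottles and the intermittent final flow observed in [1]. No experiment or simulation is reported here. The prediction $t_N\approx N/2+0.60$ could be tested by adding bottles to the apparatus of [1], whereas the exponentially small term is unlikely to be measurable beyond the first few.
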